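\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\theoremstyle{definition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{convention}[theorem]{Convention}
\numberwithin{equation}{section}

\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\ini}{in}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sB}{\mathcal{B}}
\newcommand{\sK}{\mathcal{K}}
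\newcommand{\sL}{\mathcal{L}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\fram}{\mathfrak{m}}
\newcommand{\fran}{\mathfrak{n}}
\newcommand{\LR}{\textup{(LR$_d$)}}

\begin{document}
\title{On the local class groups of KLT singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Y$ be a complete local dlt scheme of residue characteristic $p>0$.
Koll\'ar conjectured that $\Cl(Y)$ is finitely generated up to a $p$-group of
bounded exponent. Assuming the existence of log resolutions, we prove this in
every dimension, for every $p$ and every residue field, in both equal and mixed
characteristic.
\end{abstract}
\maketitle

\section{Introduction}

We work in the following situation.

\begin{setup}\label{setup}
Let $(R,\fram,k)$ be a complete noetherian normal local domain of dimension
$d\geq2$, where $k$ is any field of characteristic $p>0$. The ring $R$ may have
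characteristic $p$ or $0$. Set $Y=\Spec R$, and let $\Delta\geq0$ be a
$\bQ$-divisor such that $(Y,\Delta)$ is dlt.
\end{setup}

Our subject is the size of the divisor class group $\Cl(Y)$. In equal
characteristic zero, Kawamata log terminal (KLT) singularities are rational, so
their divisor classes do not move. In positive characteristic they need not be
rational, and $\Cl(Y)$ can contain a copy of the additive group of $k$ already in
dimension $3$; see \cite[Appendix B]{CRS}. One would like to know that nothing
worse happens, and in particular that no torus or abelian variety appears. This
is also the last step in Carvajal-Rojas and St\"abler's proof that KLT threefold
singularities have finite local \'etale fundamental group when $p>5$.

In his appendix to \cite{CRS}, Koll\'ar conjectured that, in Setup~\ref{setup},
\begin{enumerate}
\item $\Cl(Y)/\Cl(Y)[p^\infty]$ is finitely generated, and
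\item $\Cl(Y)[p^\infty]$ has bounded exponent.
\end{enumerate}
He proved (1) for $d=3$ by following class groups along a minimal model program
which starts from a log resolution. The case of rational threefold singularities
goes back to Boutot \cite{Bou}; see \cite[Appendix A]{CRS}. In arbitrary
dimension, Polstra \cite{Pol} showed that the torsion of $\Cl(Y)$ is finite under
the stronger hypothesis that $R$ is strongly $F$-regular.

We prove both parts of the conjecture in all dimensions without the minimal model
program. We do need log resolutions, in the following form.

\medskip\noindent
\LR\ \emph{Let $X$ be an integral scheme, projective and birational over a
complete noetherian local domain of dimension at most $d$ and residue
characteristic $p$. For every nonzero ideal $\mathfrak a\subset\sO_X$, there is a
projective birational morphism $W\to X$ such that $W$ is regular,
$\mathfrak a\sO_W$ is invertible, and the union of its zero locus with the
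exceptional locus is a simple normal crossing (snc) divisor.}
\medskip

\begin{theoremA}[Theorem~\ref{thm.main}]
Work in Setup~\ref{setup} and assume \LR. Then
\[
\Cl(Y)\cong\bZ^{r}\oplus G\oplus P,
\]
where $G$ is finite of order prime to $p$ and $P$ is killed by a power of $p$.
That is, Koll\'ar's conjecture holds for $Y$.
\end{theoremA}

In particular, a single integer makes every $\bQ$-Cartier Weil divisor on $Y$
Cartier. The geometric statement behind Theorem~A is the following substitute for
the vanishing of $R^1\pi_*\sO_W$.

\begin{theoremB}[Corollary~\ref{cor.unipotent}, Theorem~\ref{thm.bounded}]
Work in Setup~\ref{setup} and assume \LR. Let $\pi\colon W\to Y$ be a projective
resolution.
\begin{enumerate}
\item For every geometric point $\bar s\to Y$ of characteristic $p$, the group
$\Pic^0(W_{\bar s})_{\mathrm{red}}$ is unipotent.
\item The group of $\pi$-numerically trivial line bundles on $W$ has bounded
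exponent.
\end{enumerate}
\end{theoremB}

\begin{remark}
Hypothesis \LR\ is a theorem for $d\leq3$; see \cite{CP} and
\cite[\S2]{BMP}. It is open for $d\geq4$, so Theorems A and B are conditional in
that range. Theorem~\ref{thm.valuation} and Theorem~\ref{thm.meet} do not use it.
\end{remark}

\begin{remark}
The summand $P$ may be infinite, by the example in \cite[Appendix B]{CRS}. The
cone over an elliptic curve shows that dlt cannot be weakened to log canonical.
\end{remark}

\subsection{Outline of the paper}
As in \cite{Xu} and \cite{CRS}, we study covers by restricting them to one
exceptional divisor. Those papers use a Koll\'ar component, whose construction
requires the minimal model program. We use a divisor $E\subset W$ which computes
a log canonical threshold. In Section~\ref{sec.connected}, we show that connected
\'etale covers of $W$ remain connected over $E$. The associated graded ring of
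$\ord_E$ has characteristic $p$ even when $R$ does not, and the lifting theorem
of \cite{BMP} shows that it is almost stable under a Cartier operator. A second
divisor over $E$ would define a filtration of this ring. Section~\ref{sec.cartier}
turns such a filtration into a valuation whose log discrepancy is too small. The
idea of comparing two valuations through a filtration comes from Xu--Zhuang
\cite{XZ}, who use multiplier ideals in characteristic zero.

In Section~\ref{sec.covers}, we show that an infinite tower of $\ell$-power covers
would let us move the threshold to a divisor over which some cover splits.
Creating log canonical centers on a large cover is an idea of Koll\'ar
\cite{KolShaf} and Takayama \cite{Tak}. In Section~\ref{sec.class}, we deduce
Theorem~A from a theorem of Cascini--Tanaka and a Baire category argument.

\begin{convention}
Throughout, $\ell\neq p$ is a prime, $q=p^e$ with $e>0$, and $Q=q^r$ with
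$r\geq0$. Valuations are real and written additively.
\end{convention}

\section{Cartier operators and valuations}\label{sec.cartier}

Let $\kappa$ be an $F$-finite field of characteristic $p$, and let $\sK/\kappa$
be a finitely generated field extension. A \emph{Cartier operator} is a nonzero
additive map $\phi\colon\sK\to\sK$ with $\phi(a^qb)=a\phi(b)$.

Let $x=(x_1,\dots,x_n)$ be a $p$-basis of $\sK$. Let $\Tr_x$ be the Cartier
operator sending $(x_1\cdots x_n)^{q-1}$ to $1$ and the other monomials with
exponents in $[0,q-1]$ to $0$. Then $\phi=\Tr_x(J_x\cdot-)$ for a unique
$J_x\in\sK^\times$. Iterating and expanding in monomials gives
\begin{equation}\label{eq.expansion}
J_x^{(Q-1)/(q-1)}=\sum_{\gamma\in[0,Q-1]^n}
\phi^r\big(x^{Q-1-\gamma}\big)^Q\,x^\gamma ,
\end{equation}
where $Q-1-\gamma$ is taken componentwise. For a valuation $w$ on $\sK$, set
\[
a_\phi(w;x)=\sum_iw(x_i)-\frac{w(J_x)}{q-1}.
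\]
This is a version in coordinates of the log discrepancy attached to a Cartier
operator; cf.\ \cite{Can}.

\begin{theorem}\label{thm.valuation}
Let $\sB\subset\sK$ be a $\kappa$-subalgebra with fraction field $\sK$, contained
in a finitely generated $\kappa$-subalgebra of $\sK$. Suppose that there are
nonzero $\beta,s\in\sB$ such that
\[
\phi^r(\beta\sB)\subset\sB\ \text{ for all }r\geq0,
\qquad\bigcap_{j}s^j\sB=0.
\]
Then there is a valuation $w$ on $\sK$, nonnegative on $\sB$, such that $w(s)=1$
and $a_\phi(w;x)\leq1$ for every $p$-basis $x$.
\end{theorem}

The ring $\sB$ is not assumed to be noetherian.

\begin{proof}
The ideal $I=\sum_r\phi^r(\beta\sB)$ of $\sB$ contains $\beta$ and satisfies
$\phi(I)\subset I$. The ring $(I:_{\sK}I)$ lies between $\sB$ and
$\beta^{-1}\sB$. It is $\phi$-stable, because $i\phi(y)=\phi(i^qy)\in I$ for
$i\in I$ and $y\in(I:I)$. Replacing $\sB$ by it, we may assume that
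$\phi(\sB)\subset\sB$. Then $\sB[1/s]$ is $\phi$-stable too.

Choose a finitely generated subalgebra $\sB_0\subset\sB$ with fraction field
$\sK$. By hypothesis, $\sB[1/g]=\sB_0[1/g]$ for some $0\neq g\in\sB_0$. Replacing
$g$ by a multiple in $\sB$, we may assume that $\sB[1/g]$ is regular, that $\phi$
generates its module of $q^{-1}$-linear maps, and that $g=\phi(b)$ for some
$b\in\sB$. Each $\phi^r(\sB)$ is an ideal, and $g^2=\phi(g^qb)$ with
$g^qb\in g^2\sB$. By induction,
\begin{equation}\label{eq.test}
g^2\in\phi^r(\sB)\quad\text{for all }r.
\end{equation}

By a \emph{seminorm} we mean a function
$\mu\colon\sB[1/s]\to\mathbb R\cup\{\infty\}$ with $\mu(0)=\infty$, $\mu(1)=0$,
and
\begin{gather*}
\mu(f+f')\geq\min\{\mu(f),\mu(f')\},\qquad\mu(ff')\geq\mu(f)+\mu(f'),\\
\mu(f^j)=j\mu(f),\qquad\mu(sf)=1+\mu(f).
\end{gather*}
An element $y$ is \emph{multiplicative} for $\mu$ if $\mu(yf)=\mu(y)+\mu(f)$ for
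all $f$. We use the two smoothing procedures of \cite[\S1.3.2]{BGR}. First,
\[
\nu(f)=\lim_{j\to\infty}\tfrac1j\sup\{i\in\bZ: f^j\in s^i\sB\}
\]
is a seminorm. Second, if $\mu$ is a seminorm and $\mu(y)<\infty$, then
\[
\mu_y(f)=\lim_{j\to\infty}\big(\mu(y^jf)-j\mu(y)\big)
\]
is a seminorm with $\mu_y\geq\mu$. The element $y$, and every element which is
multiplicative for $\mu$, is multiplicative for $\mu_y$ and keeps its value.

Call $\mu$ \emph{admissible} if $\mu(f)>0$ implies $\mu(\phi^rf)\geq0$ for all $r$.

\begin{claim}\label{cla.localize}
Let $\mu(y)<\infty$, and suppose that $\mu(f)>0$ implies $\mu_y(\phi^rf)\geq0$
for all $r$. Then $\mu_y$ is admissible. This applies in particular when $\mu$ is
admissible.
\end{claim}
\begin{proof}[Proof of claim]
Let $\mu_y(f)>0$ and $\eta>0$. There are arbitrarily large $j$, and integers $i$,
with $0\leq j\mu(y)-i<\eta$. Set $u=y^js^{-i}$. For $j$ large,
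$\mu(u^Qf)>0$. Hence $\mu_y(u\,\phi^rf)=\mu_y(\phi^r(u^Qf))\geq0$, which gives
$\mu_y(\phi^rf)>-\eta$.
\end{proof}

\begin{claim}\label{cla.start}
We have $\nu(g)<\infty$, and $\nu_g$ is admissible.
\end{claim}
\begin{proof}[Proof of claim]
Let $\widetilde\sB=\{\nu\geq0\}$, which is a ring containing $\sB$. If
$y\in\widetilde\sB$, then $\nu(sy)>0$, so $(sy)^Q\in\sB$ for $r\gg0$. Thus
$sy\,\phi^r(\sB)=\phi^r((sy)^Q\sB)\subset\sB$. By \eqref{eq.test}, the conductor
$\mathfrak c=(\sB:\widetilde\sB)$ contains $sg^2$. If $\nu(g)$ were infinite,
then $sg^3$ would lie in every $s^j\sB$, which is impossible.

We now use the standard compatibility of conductors with Frobenius; cf.\
\cite[\S1.2]{BK}. For $i\in\mathfrak c$ and $y\in\widetilde\sB$, we have
$\phi(i)y=\phi(iy^q)\in\sB$. So $\phi(\mathfrak c)\subset\mathfrak c$. Since
$\mathfrak c$ is an ideal of $\widetilde\sB$, it follows that
$i\,\phi^r(y)=\phi^r(i^Qy)\in\mathfrak c$. Hence $sg^2\phi^r(y)^j\in\sB$ for all
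$j$. As $s$ and $g$ are multiplicative for $\nu_g$, this forces
$\nu_g(\phi^ry)\geq0$. Now apply Claim~\ref{cla.localize}.
\end{proof}

Consider the admissible seminorms $\mu\geq\nu_g$ for which $g$ is multiplicative
with value $\nu(g)$. The supremum of a chain of these is again one. By Zorn's
lemma, there is a maximal one, say $w$. By Claim~\ref{cla.localize}, $w=w_y$
whenever $w(y)<\infty$, so $w$ is multiplicative.

The prime ideal $\{w=\infty\}$ is $\phi$-stable, as one sees by applying
admissibility to $fs^{-qj}$ for all $j$. It does not contain $g$. A regular
$F$-finite domain has no nonzero proper ideal stable under a generating Cartier
operator. Therefore $\{w=\infty\}=0$, and $w$ extends to a valuation on $\sK$. The
argument of Claim~\ref{cla.localize}, with $y$ a denominator of $f$, shows that
$w(f)>0$ implies $w(\phi^rf)\geq0$ for all $f\in\sK$.

Given $f\in\sK^\times$, choose $i\in\bZ$ with $Qi<w(f)\leq Q(i+1)$. Applying the
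last implication to $fs^{-Qi}$ gives $w(\phi^rf)\geq i\geq w(f)/Q-1$. Then
\eqref{eq.expansion} yields
\[
\frac{Q-1}{q-1}\,w(J_x)\geq(Q-1)\sum_iw(x_i)-Q.
\]
Divide by $Q-1$ and let $r\to\infty$.
\end{proof}

\section{KLT models and connectedness}\label{sec.connected}

\subsection{KLT models}
We shall change the base ring several times, so we record all of our data on the
resolution.

\begin{definition}
Let $(A,\fran,\kappa)$ be a complete noetherian normal local domain of dimension
at least $2$ and residue characteristic $p$. A \emph{KLT model} over $A$ is a
projective birational morphism $W\to\Spec A$ with $W$ regular, together with a
$\bQ$-divisor $\Lambda=\sum\lambda_iE_i$ with snc support, such that
\begin{enumerate}
\item $K_W+\Lambda\sim_\bQ0$,
\item $\lambda_i<1$ for all $i$, and
\item $\lambda_i\geq0$ unless $E_i$ is exceptional over $A$.
\end{enumerate}
It has \emph{index prime to $p$} if $(q-1)(K_W+\Lambda)$ is an integral principal
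divisor for some $q$.

A \emph{polarization} is a nonzero $\bQ$-divisor $B=\sum b_iE_i\geq0$ such that
$-B$ is ample and the supports of $B$ and $\Lambda$ together are snc. Its
\emph{threshold} is
\[
\alpha(B)=\min_{b_i>0}\frac{1-\lambda_i}{b_i}.
\]
\end{definition}

Write $a(v)$ for the log discrepancy of a divisorial valuation $v$ with respect to
$(W,\Lambda)$. The snc condition gives $a(v)\geq\alpha(B)\,v(B)$ for all $v$.

A log resolution of a KLT model is a KLT model, with the crepant pullback of
$\Lambda$. A connected finite \'etale cover $W'\to W$ is a KLT model over
$H^0(W',\sO_{W'})$, which is a complete normal local domain finite over $A$. Both
operations preserve the property of having index prime to $p$.

\subsection{Lifting sections}
Let $E\subset W$ be a regular prime divisor lying over the closed point, and
assume that $\kappa$ is $F$-finite. Choose $K_W$ with coefficient $-1$ along $E$,
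and set $K_E=(K_W+E)|_E$. For a $\bQ$-divisor $N$ on $W$ whose support does not
contain $E$, put
\[
\mathbf B(N)=\bigcap_{f\colon E_1\to E}\operatorname{Im}\Big(
\Tr_f\colon H^0\big(E_1,K_{E_1}+\lceil f^*(N|_E)\rceil\big)\to\kappa(E)\Big).
\]
Here $f$ runs over the finite surjections from normal integral schemes. These are
the spaces $\mathbf B^0$ of \cite[\S4]{BMP}. We need three facts about them.

\begin{enumerate}
\item[(B1)] If $N$ is ample, every element of $\mathbf B(N)$ is the restriction of
an element of $H^0(W,K_W+E+\lceil N\rceil)$. This is \cite[Theorem 7.2]{BMP},
applied to the boundary $E+\lceil N\rceil-N$.
\item[(B2)] If $L$ is an ample Cartier divisor, then $\mathbf B(mL)\neq0$ for
$m\gg0$. In fact it equals $H^0(E,K_E+mL|_E)$, since $E$ is regular
\cite[Theorem 5.8]{BMP}.
\item[(B3)] The trace $\Tr$ of the $q$-th power Frobenius of $E$ satisfies
$\Tr^r(\mathbf B(QN))\subset\mathbf B(N)$. Indeed, Frobenius commutes with every
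$f$, traces are compatible with composition, and $(F^{er})^*(N|_E)=QN|_E$.
\end{enumerate}

\subsection{Connectedness}

\begin{theorem}\label{thm.meet}
Let $(W,\Lambda)$ be a KLT model of index prime to $p$, with $\kappa$ $F$-finite,
and let $B$ be a polarization. Let $E$ and $E'$ be components of $B$ which lie
over the closed point and attain the threshold $\alpha=\alpha(B)$. Then
$E\cap E'\neq\emptyset$.
\end{theorem}

\begin{proof}
Suppose that they are disjoint. Let $b,b'$ be their coefficients in $B$, and let
$a=\alpha b$ and $a'=\alpha b'$ be their log discrepancies. Choose $K_W$ as above
and write $(q-1)(K_W+\Lambda)=\Div h$.

Let $z$ be a uniformizer of $\sO_{W,E}$. The associated graded ring of the
function field of $W$ with respect to $\ord_E$ is $\kappa(E)[z^{\pm1}]$. Write
$\ini(f)$ for the initial form of $f$ in this ring. Extend $\Tr$ by
\[
\Tr(yz^j)=\begin{cases}\Tr(y)\,z^{j/q}&\text{if }q\mid j,\\
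0&\text{otherwise.}\end{cases}
\]
This does not depend on the choice of $z$. We obtain a Cartier operator
$\phi=\Tr(\ini(h)\cdot-)$ on $\kappa(E)(z)$.

\begin{claim}\label{cla.lift}
There is $0\neq f_0\in A$ with the following property. For every $0\neq f\in A$
and every $r\geq1$, the element $\phi^r(\ini(f_0f))$ is either zero or equal to
$\ini(f')$ for some $f'\in A$ with
\[
\ord_{E'}f'\geq\frac{\ord_{E'}f-(Q-1)a'}{Q}.
\]
\end{claim}
\begin{proof}[Proof of claim]
By (B2), there are an ample Cartier divisor $L$ not containing $E$ in its support
and a rational function $y_0$ on $W$, invertible along $E$, with
$y_0|_E\in\mathbf B(L)$. Every divisor on $W$ is dominated by the divisor of an
element of $A$. So we may choose $f_0$ with
\[
C:=\Div f_0-K_W-\Lambda-\Div y_0-L\ \geq\ a'E'.
\]
Set $h_r=h^{(Q-1)/(q-1)}$. If $Q$ does not divide $\ord_E(f_0fh_r)$, then
$\phi^r(\ini(f_0f))=0$. Otherwise, write $f_0fh_r=z^{Qj}y_0g$ with $g$ invertible
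along $E$. Then
\[
\phi^r(\ini(f_0f))=z^j\,\Tr^r\big((y_0g)|_E\big).
\]
The $\bQ$-divisor $N=(L-\Div g)/Q$ is ample, and $(y_0g)|_E\in\mathbf B(QN)$. By
(B3) and (B1), we have $\Tr^r((y_0g)|_E)=u|_E$ for some
$u\in H^0(W,K_W+E+\lceil N\rceil)$. Suppose that $u|_E\neq0$, and set $f'=z^ju$.
Then $f'$ has the required initial form, and
\[
\Div f'+E\ \geq\ j\Div z-K_W+\lfloor-N\rfloor
=\Big\lfloor\Lambda+\frac{\Div f+C}{Q}\Big\rfloor .
\]
Since $E$ and the negative part of $\Lambda$ are exceptional and $A$ is normal,
$f'\in A$. Along $E'$, the right-hand side has coefficient at least
\[
\Big\lfloor1-a'+\frac{\ord_{E'}f+a'}{Q}\Big\rfloor
>\frac{\ord_{E'}f-(Q-1)a'}{Q}.\qedhere
\]
\end{proof}

Fix $m>0$ such that $mB$ is integral and $\sO_W(-mB-E')$ is globally generated.
Let $n$ be a positive integer, set $\varepsilon=a'/n$, and let $s$ be a new
variable. In $\sK=\kappa(E)(z,s)$, let $\sB$ be the additive span of
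\[
\big\{\ini(f)\,s^{-i}\ :\ 0\neq f\in A,\ i\in\bZ,\ \ord_{E'}f\geq\varepsilon i\big\}.
\]
Extend $\phi$ to a Cartier operator $\psi$ on $\sK$ by
\[
\psi(ys^{-i})=\phi(y)\,s^{-(i-(q-1)n)/q},
\]
which is understood to be zero when the exponent is not an integer.

We check the hypotheses of Theorem~\ref{thm.valuation}. The group $\sB$ is a
$\kappa$-algebra containing $s$, and its fraction field is $\sK$. It is contained
in $\sO_E(U)[z,s^{\pm1}]$ for a small affine open $U\subset E$.
Claim~\ref{cla.lift} says that $\psi^r(\ini(f_0)\sB)\subset\sB$. Finally, Izumi's
theorem \cite{Rees} gives a constant $c$ with $\ord_{E'}\leq c\ord_E$ on $A$,
because both valuations are divisorial and centered at the maximal ideal of a
complete local domain. Thus, in each fixed $z$-degree, only boundedly negative
powers of $s$ occur in $\sB$. Hence $\bigcap_js^j\sB=0$.

After rescaling, we obtain a valuation $w$, nonnegative on $\sB$, with
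$w(s)=\varepsilon$ and
\begin{equation}\label{eq.upper}
a_\psi(w;-)\leq\varepsilon\quad\text{for every $p$-basis of $\sK$.}
\end{equation}
It is trivial on $\kappa$, so it has a center $\xi$ on the proper variety $E$.

Choose a $p$-basis $x$ of $\sO_{E,\xi}$ consisting of units and of a regular
system of parameters. We arrange that it includes local equations for the other
components of $\Lambda$ and $B$ through $\xi$. Write $\lambda_i,b_i$ for the
coefficients belonging to $x_i$, with both equal to zero if $x_i$ is not such an
equation. Let $t$ be the initial form of a local equation of $E$ at $\xi$.

If $g_\xi$ is a local equation of $K_E$, then $\Tr$ on $\kappa(E)$ equals
$\Tr_x(g_\xi^{1-q}\cdot-)$, up to premultiplication by a unit of $\sO_{E,\xi}$. Up
to such a unit, we also have
\[
\ini(h)=g_\xi^{q-1}\,t^{-(q-1)a}\prod_ix_i^{(q-1)\lambda_i}.
\]
Therefore, for $\psi$,
\[
J_{(x,t,s)}=(\text{unit})\cdot t^{(q-1)(1-a)}\,s^{(q-1)(n+1)}
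\prod_ix_i^{(q-1)\lambda_i},
\]
and \eqref{eq.upper} reads
\begin{equation}\label{eq.upper2}
a\,w(t)+\sum_i(1-\lambda_i)\,w(x_i)\leq a'+\varepsilon .
\end{equation}

Choose a section $f\in A$ of $\sO_W(-mB-E')$ which generates it at $\xi$. As
$\xi\notin E'$, the initial form of $f$ is a unit times
$t^{mb}\prod_ix_i^{mb_i}$. Since $\ord_{E'}f\geq mb'+1$ and $w\geq0$ on $\sB$, we
have $w(\ini f)\geq mb'+1-\varepsilon$. Now use $a=\alpha b$,
$1-\lambda_i\geq\alpha b_i$ and $w(x_i)\geq0$ to get
\[
a\,w(t)+\sum_i(1-\lambda_i)\,w(x_i)\ \geq\ \frac\alpha m\,w(\ini f)
\ \geq\ a'+\frac{\alpha(1-\varepsilon)}{m}.
\]
The integer $m$ was chosen before $n$, so this contradicts \eqref{eq.upper2} for
$n\gg0$.
\end{proof}

\begin{corollary}\label{cor.connected}
With $(W,\Lambda)$ and $B$ as in Theorem~\ref{thm.meet}, let $E$ be a component of
$B$ over the closed point which attains the threshold. Then every connected finite
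\'etale cover of $W$ remains connected over $E$.
\end{corollary}
\begin{proof}
The irreducible components of the preimage of $E$ are pairwise disjoint. They all
lie over the closed point and attain the threshold of the pullback of $B$. By
Theorem~\ref{thm.meet}, there is only one.
\end{proof}

\section{Unipotence of Picard groups of fibers}\label{sec.covers}

\begin{theorem}\label{thm.unipotent}
Assume \LR. Let $(W,\Lambda)$ be a KLT model over $A$, where $\dim A\leq d$ and
$\kappa$ is separably closed and $F$-finite. Then
$\Pi=\Pic^0(W_{\bar\kappa})_{\mathrm{red}}$ has no $\ell$-torsion. Equivalently,
$\Pi$ is unipotent.
\end{theorem}

\begin{proof}
The equivalence follows from the structure theory of connected commutative
algebraic groups. Suppose that $\Pi[\ell^n]\cong(\bZ/\ell^n)^\rho$ with $\rho>0$.
A modification of $W$ has geometrically connected fibers over $W$, so pullback to
it is injective on the $\ell$-power torsion of $\Pi$. Hence we may pass to higher
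models.

\smallskip\noindent\emph{Step 1. Choice of a divisor.}
Choose $K_W$ such that $K_W+\Lambda\geq0$, and write $W$ as the blowup of an ideal
$\mathfrak b\subset A$. Pass to a log resolution of $\Lambda$, $K_W+\Lambda$,
$\mathfrak b$ and $\fran$. Then replace $\Lambda$ by
$\Lambda+(K_W+\Lambda)/(p^j-1)$ with $j\gg0$. This multiplies $K_W+\Lambda$ by
$p^j/(p^j-1)$, so we obtain a KLT model of index prime to $p$.

A projective modification of a regular scheme carries an effective exceptional
divisor whose negative is relatively ample. Adding a small multiple of this
divisor to the divisor of $\mathfrak b\fran^j$ gives a polarization $B$. For
$j\gg0$, its threshold $\alpha$ is attained by a component $E$ over the closed
point.

\smallskip\noindent\emph{Step 2. A map to an abelian variety.}
By proper base change and Kummer theory, $\Pi[\ell^n]$ is a subgroup of
$H^1_{\text{\'et}}(W,\mu_{\ell^n})$. Let $W_n\to W$ be the connected abelian
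\'etale cover with this character group. By Corollary~\ref{cor.connected}, the
preimage $E_n$ of $E$ is connected.

Let $\bar E$ be the normalization of $(E_{\bar\kappa})_{\mathrm{red}}$. Since $E$
is normal and $\bar\kappa/\kappa$ is purely inseparable, $\bar E\to E$ is a
universal homeomorphism. As $\bar E$ is normal and projective, the image $\Pi'$ of
$\Pi$ in $\Pic(\bar E)$ is an abelian variety. The map
$\Pi[\ell^n]\to\Pi'[\ell^n]$ is injective because $E_n$ is connected. It is then
bijective, because $2\dim\Pi'\leq\rho$.

Let $T$ be the dual of $\Pi'$. The Poincar\'e bundle gives a nonconstant morphism
$\bar E\to T$, and the pullback of $[\ell^n]\colon T\to T$ along it is the cover
induced by $E_n$. Fix a symmetric very ample divisor $H$ on $T$. These data are
defined over a finite purely inseparable extension of $\kappa$, and from now on we
regard them over that field. A power of the absolute Frobenius of $E$ then factors
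through $\bar E$. Frobenius does not change \'etale covers. We therefore obtain
nonconstant morphisms of schemes
\[
\tau\colon E\to T,\qquad\tau_n\colon E_n=E\times_{T,[\ell^n]}T\to T.
\]
They need not be $\kappa$-linear, which plays no role below.

The pullback of $\tau^*H$ to $E_n$ is linearly equivalent to $\ell^{2n}\tau_n^*H$,
and $-B|_E-\delta\tau^*H$ is ample for some $\delta>0$. Fix an integer
$M>2d/\alpha$. For $n\gg0$, which we now fix,
\begin{equation}\label{eq.ample}
-B|_{E_n}-M\tau_n^*H\quad\text{is ample.}
\end{equation}
Here and below, we keep the letter $B$ for its pullbacks.

\smallskip\noindent\emph{Step 3. Moving the threshold.}
Let $\Sigma\subset E_n$ be cut out by the pullbacks of $\dim\tau_n(E_n)$ general
members of $|H|$. Then $\tau_n(\Sigma)$ is finite, and $\Sigma$ contains a closed
point $\xi$ which lies on no other component of $\Lambda$ or $B$.

For $m$ large and divisible, let $\mathcal J\subset\sO_{W_n}$ be the preimage of
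$I_\Sigma^{Mm}\subset\sO_{E_n}$. It fits into an exact sequence
\[
0\to\sO_{W_n}(-mB-E_n)\to\mathcal J(-mB)\to I_\Sigma^{Mm}(-mB)\to0 .
\]
The right-hand term is globally generated by \eqref{eq.ample}. The left-hand term
is globally generated and has no $H^1$, by Serre's theorems. So
$\mathcal J(-mB)$ is globally generated.

Let $W'\to W_n$ be a log resolution of $\mathcal J$, $\Lambda$ and $B$. Write
$\mathcal J\sO_{W'}=\sO_{W'}(-D)$, and set
\[
B'=B+\frac{D}{2m}=\frac12B+\frac12\Big(B+\frac Dm\Big).
\]
If the center on $W_n$ of a divisorial valuation $v$ is not contained in $\Sigma$,
then $a(v)\geq\alpha\,v(B)=\alpha\,v(B')$.

On the other hand, let $v$ be the monomial valuation at $\xi$ with weight $Mm$ on
an equation of $E_n$ and weight $1$ on the remaining regular parameters. Let $b$ be
the coefficient of $E$ in $B$. Then
\[
a(v)=Mm\,\alpha b+\dim A-1,\qquad v(B)=Mmb,\qquad v(D)\geq Mm.
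\]
Hence $a(v)-\alpha\,v(B')\leq d-1-\alpha M/2<0$.

Thus, among the components of $B'$, the minimum of the ratio $a(\cdot)/\ord(B')$
is less than $\alpha$, and it is attained only by components lying over $\Sigma$.
As in Step~1, adding a small exceptional divisor turns $B'$ into a polarization.
If this divisor is small enough, the threshold is attained by a component $E'$
lying over $\Sigma$.

The pullback of $W_{n+1}\to W_n$ to $W'$ is a connected \'etale cover of degree
$\ell^\rho>1$. Over $E'$, it is pulled back from $[\ell]\colon T\to T$ along a map
whose image is a closed point. That point has separably closed residue field, so
the cover splits over $E'$. This contradicts Corollary~\ref{cor.connected}.
\end{proof}

\begin{remark}\label{rem.dlt}
In Setup~\ref{setup}, under \LR, we may assume that $(Y,\Delta)$ is KLT. Indeed,
$Y$ is regular at the generic points of the finitely many log canonical centers.
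Choose $j$ with $j\Delta$ integral, and a section of $\sO_Y(j\Delta)$ which
generates it at these points. This gives $0\leq\Delta_1\sim_\bQ\Delta$ containing
no log canonical center. On a log resolution of $\Delta+\Delta_1$, one sees that
$(Y,(1-\delta)\Delta+\delta\Delta_1)$ is KLT for $0<\delta\ll1$.
\end{remark}

\begin{corollary}\label{cor.unipotent}
Work in Setup~\ref{setup} and assume \LR. Let $W\to Y$ be a projective resolution,
and let $s\in Y$ be a point of characteristic $p$. Then
$\Pic^0(W_{\bar s})_{\mathrm{red}}$ is unipotent. Consequently, the group of
numerically trivial line bundles on $W_s$ has bounded exponent, and its
prime-to-$p$ torsion is finite.
\end{corollary}

\begin{proof}
We may assume that $\dim R_s\geq2$. For the first statement we may pass to a
higher model, as before. By Remark~\ref{rem.dlt}, we may thus assume that $W$ is a
log resolution of a KLT pair $(Y,\Delta)$ and of the ideal of $s$. Let $\Lambda$
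be the crepant pullback of $\Delta$.

Over $\Spec R_s$, the strata of the snc divisor which lie over $s$ are finitely
many regular schemes of finite type over $k(s)$. By the gamma construction
\cite[Theorem A]{MurGamma}, they remain regular over some $F$-finite purely
inseparable extension of $k(s)$. Let $\kappa$ be the separable closure of this
extension. By \cite[$0_{\mathrm{III}}$, 10.3.1]{EGA}, there is a flat local map
$R_s\to A$ to a complete noetherian local ring, with closed fiber $\Spec\kappa$.

We claim that $W_A=W\times_Y\Spec A$ is a KLT model over $A$. At a point of its
closed fiber, the equations of the components through that point form a regular
sequence, by flatness. They cut out the base change to $\kappa$ of a stratum over
$s$, which is regular. So $W_A$ is regular and the divisor remains snc. Flat base
change gives $H^0(W_A,\sO)=A$. Hence $W_A$ is connected, $A$ is a normal domain of
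dimension $\dim R_s$, and $W_A$ is birational over it. Exceptional divisors remain
exceptional by flatness. Dualizing complexes pull back to dualizing complexes,
since the closed fiber of $R_s\to A$ is a field. This proves the claim, and
Theorem~\ref{thm.unipotent} gives the first statement.

A unipotent algebraic group in characteristic $p$ is killed by a power of $p$.
Moreover, $\Pic(W_s)$ injects into $\Pic(W_{\bar s})$, where the numerically
trivial classes contain $\Pic^0$ with finite index \cite[\S9.6]{Kle}. The second
statement follows.
\end{proof}

\section{Finiteness of local class groups}\label{sec.class}

\emph{In this section, we work in Setup~\ref{setup} and assume \LR.} Fix a
projective resolution $\pi\colon W\to Y$. Let $\Pic^\tau(W)$ be the group of line
bundles which are numerically trivial on the closed fiber. Since curves
specialize, they are numerically trivial on every fiber.

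\begin{proposition}\label{pro.torsion}
The group $\Pic^\tau(W)$ is torsion.
\end{proposition}

\begin{proof}
Let $\sL\in\Pic^\tau(W)$, and write $W/p$ for $W\times_Y\Spec R/pR$. By
Corollary~\ref{cor.unipotent}, $\sL$ is torsion on every fiber of
$W/p\to\Spec R/pR$. For a projective morphism of noetherian $\mathbb F_p$-schemes,
a line bundle which is semiample on every fiber is relatively semiample
\cite[Theorem 1.1]{CT}. So a power of $\sL|_{W/p}$ is globally generated. Being
numerically trivial, this power is pulled back from a finite $R/pR$-scheme. Such a
scheme is semilocal, so $\sL|_{W/p}$ is torsion. This finishes the proof if $R$
has characteristic $p$.

Suppose that $R$ has characteristic $0$. Then $\Spec R[1/p]$ is an excellent
$\bQ$-scheme with a dualizing complex, and it carries a KLT pair by
Remark~\ref{rem.dlt}. It has rational singularities, by the vanishing theorem of
\cite{MurVan} and the usual argument \cite[Theorem 5.22]{KM}. So the finite
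$R$-module $H^1(W,\sO_W)$ is killed by a power of $p$.

Let $\mathfrak W$ be the $p$-adic completion of $W$. The logarithm identifies the
sheaf $1+p^2\sO_{\mathfrak W}$ with
$p^2\sO_{\mathfrak W}\cong\sO_{\mathfrak W}$. By formal GAGA, the kernel of
$\Pic(W)\to\Pic(W/p^2)$ is therefore a quotient of $H^1(W,\sO_W)$. The kernel of
$\Pic(W/p^2)\to\Pic(W/p)$ is killed by $p$. Hence $\sL$ is torsion.
\end{proof}

The proposition gives no bound on the orders. We get one from the completeness of
$R$.

\begin{theorem}\label{thm.bounded}
The group $\Pic^\tau(W)$ has bounded exponent, and its prime-to-$p$ part is finite.
\end{theorem}

\begin{proof}
Set $W^{(n)}=W\times_Y\Spec R/\fram^n$. By Grothendieck's existence theorem
\cite[III, \S5.1]{EGA},
\[
\Pic(W)=\varprojlim_n\Pic\big(W^{(n)}\big).
\]
Give each $\Pic(W^{(n)})$ the discrete topology. Then $\Pic(W)$ is a completely
metrizable topological group, and so is its closed subgroup $\Pic^\tau(W)$. By
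Proposition~\ref{pro.torsion}, the latter is the union of the countably many
closed subgroups $\Pic^\tau(W)[j]$. By Baire's theorem, one of them has nonempty
interior and is therefore open. In other words, there are $j$ and $n$ such that
$j$ kills the kernel of $\Pic^\tau(W)\to\Pic(W^{(n)})$.

The kernel of $\Pic(W^{(i+1)})\to\Pic(W^{(i)})$ is a quotient of a $k$-vector
space, so it is killed by $p$. By Corollary~\ref{cor.unipotent}, the image of
$\Pic^\tau(W)$ in $\Pic(W^{(1)})$ is killed by some $j_1>0$. Thus $jp^{n-1}j_1$
kills $\Pic^\tau(W)$.

The same description of the kernels shows that the prime-to-$p$ torsion of
$\Pic(W)$ injects into $\Pic(W^{(1)})$. It is finite by
Corollary~\ref{cor.unipotent}.
\end{proof}

\begin{theorem}\label{thm.main}
We have $\Cl(Y)\cong\bZ^r\oplus G\oplus P$, where $G$ is finite of order prime to
$p$ and $P$ is killed by a power of $p$.
\end{theorem}

\begin{proof}
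The quotient $\Pic(W)/\Pic^\tau(W)$ embeds into the group of numerical classes on
the closed fiber, so it is finitely generated. By Theorem~\ref{thm.bounded},
$\Pic(W)$ has a subgroup killed by a power of $p$ with finitely generated quotient.
Since $W$ is regular, $\pi_*\colon\Pic(W)\to\Cl(Y)$ is surjective, and so $\Cl(Y)$
has the same property.

It follows that the $p$-primary torsion of $\Cl(Y)$ has bounded exponent, that its
prime-to-$p$ torsion is finite, and that its quotient by torsion is free of finite
rank. This gives the decomposition.
\end{proof}

\subsection{Remaining questions}
Resolution enters the proof chiefly to ensure that a threshold is computed by a
divisor along which the pair is snc.

\begin{question}
Can \LR\ be replaced by alterations in Theorem~A?
\end{question}

We have not shown that $P$ is finite when $p$ is large. For $d=3$, $p>5$ and $k$
algebraically closed, in equal characteristic, this is a consequence of
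rationality; see \cite[Appendix A]{CRS}. In general, it is closely related to the
question in \cite[\S2]{CRS} on extending unipotent torsors, which our methods
leave open.

\begin{question}
Is $\Cl(Y)$ finitely generated when $p$ is large in terms of $d$?
\end{question}

\begin{thebibliography}{BMP+}

\bibitem[BGR]{BGR} S.~Bosch, U.~G\"untzer, and R.~Remmert,
\emph{Non-Archimedean analysis}, Springer, 1984.

\bibitem[BK]{BK} M.~Brion and S.~Kumar,
\emph{Frobenius splitting methods in geometry and representation theory},
Birkh\"auser, 2005.

\bibitem[BMP+]{BMP} B.~Bhatt, L.~Ma, Z.~Patakfalvi, K.~Schwede, K.~Tucker,
J.~Waldron, and J.~Witaszek, \emph{Globally $+$-regular varieties and the minimal
model program for threefolds in mixed characteristic}, Publ. Math. IH\'ES
\textbf{138} (2023).

\bibitem[Bou]{Bou} J.-F.~Boutot, \emph{Sch\'ema de Picard local}, Lecture Notes in
Math. 632, Springer, 1978.

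\bibitem[Can]{Can} E.~Canton, \emph{Berkovich log discrepancies in positive
characteristic}, arXiv:1711.03002.

\bibitem[CP]{CP} V.~Cossart and O.~Piltant, \emph{Resolution of singularities of
arithmetical threefolds}, J. Algebra \textbf{529} (2019).

\bibitem[CRS]{CRS} J.~Carvajal-Rojas and A.~St\"abler, \emph{On the local \'etale
fundamental group of KLT threefold singularities}, with an appendix by
J.~Koll\'ar, arXiv:2004.07628.

\bibitem[CT]{CT} P.~Cascini and H.~Tanaka, \emph{Relative semi-ampleness in
positive characteristic}, Proc. London Math. Soc. \textbf{121} (2020).

\bibitem[EGA]{EGA} A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie
alg\'ebrique III}, Publ. Math. IH\'ES \textbf{11} (1961).

\bibitem[Kle]{Kle} S.~Kleiman, \emph{The Picard scheme}, in Fundamental algebraic
geometry, Amer. Math. Soc., 2005.

\bibitem[Kol]{KolShaf} J.~Koll\'ar, \emph{Shafarevich maps and automorphic forms},
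Princeton Univ. Press, 1995.

\bibitem[KM]{KM} J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic
varieties}, Cambridge Univ. Press, 1998.

\bibitem[Mur1]{MurGamma} T.~Murayama, \emph{The gamma construction and asymptotic
invariants of line bundles over arbitrary fields}, Nagoya Math. J. \textbf{242}
(2021).

\bibitem[Mur2]{MurVan} T.~Murayama, \emph{Relative vanishing theorems for
$\mathbf Q$-schemes}, arXiv:2101.10397.

\bibitem[Pol]{Pol} T.~Polstra, \emph{A theorem about maximal Cohen--Macaulay
modules}, Int. Math. Res. Not. (2022).

\bibitem[Ree]{Rees} D.~Rees, \emph{Izumi's theorem}, in Commutative algebra
(Berkeley, 1987), Springer, 1989.

\bibitem[Tak]{Tak} S.~Takayama, \emph{Local simple connectedness of resolutions of
log-terminal singularities}, Internat. J. Math. \textbf{14} (2003).

\bibitem[Xu]{Xu} C.~Xu, \emph{Finiteness of algebraic fundamental groups}, Compos.
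Math. \textbf{150} (2014).

\bibitem[XZ]{XZ} C.~Xu and Z.~Zhuang, \emph{Uniqueness of the minimizer of the
normalized volume function}, Camb. J. Math. \textbf{9} (2021).

\end{thebibliography}
\end{document}
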